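\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\dC{{\mathbb C}}
\def\dN{{\mathbb N}}
\def\dR{{\mathbb R}}
\def\dZ{{\mathbb Z}}
\def\db{\overline{\partial}}
\def\cG{{\mathcal G}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Log}{Log}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Lam\'e operators without the unique continuation property in $\dR^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that unique continuation fails for the isotropic Lam\'e system in the plane if the shear modulus is merely H\"older continuous. Unique continuation is known for Lipschitz shear moduli, and for real scalar equations in two variables it requires no regularity at all. Nevertheless, we find a medium with constant bulk modulus and an almost constant shear modulus, H\"older continuous of every order less than one, in which a nontrivial equilibrium displacement vanishes outside a disc. The construction rests on the fact that the shear modulus acts only on the Wirtinger derivative of the displacement. We also obtain compactly supported eigenfunctions, and hence periodic Lam\'e operators in $\dR^2$ whose spectrum is not absolutely continuous.
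\end{abstract}

\maketitle

\section{Introduction}

The displacement $u$ of an isotropic elastic body in equilibrium solves the Lam\'e system
\begin{equation}\label{Lame}
\mathcal L_{\lambda,\mu}u:=\dv\bigl(\mu(\nabla u+\nabla u^\top)\bigr)+\nabla(\lambda\dv u)=0.
\end{equation}
Here $\mu>0$ is the shear modulus and, in two dimensions, $\kappa=\lambda+\mu>0$ is the bulk modulus. The system has the (weak) \textit{unique continuation property} if every solution in a connected open set that vanishes on a nonempty open subset vanishes identically. This property underlies uniqueness in the Cauchy problem, the detection of inclusions from boundary data, and the absence of embedded eigenvalues. It was established for smooth coefficients in \cite{DR93}, and the hypotheses were then relaxed to $C^{1,1}$ in \cite{AM01}, to Lipschitz coefficients in the plane in \cite{LW05}, and to Lipschitz $\mu$ and bounded $\lambda$ in \cite{E06} (in the plane) and \cite{LNUW11} (in all dimensions). In the plane it is also enough that $\mu\in W^{2,s}$ for some $s>1$ and $\lambda\in L^\infty$, see \cite{DLW21}; this covers certain H\"older continuous shear moduli which are not Lipschitz.

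For a real scalar equation $\dv(A\nabla u)=0$ the role of regularity is well understood. In dimension $d\geq3$ there are counterexamples with H\"older continuous matrices $A$, see \cite{F01,Ma98,Mi74,P63}. For $d=2$ the theory of quasiconformal maps gives unique continuation for all bounded measurable uniformly elliptic $A$, see, e.g., \cite{A12}. To the best of our knowledge it has remained open whether the planar Lam\'e system shares this feature, that is, whether unique continuation holds for bounded measurable, or at least for H\"older continuous, coefficients. We show that the answer to both questions is negative.

A formally related operator was studied by Behrndt, Holzmann, and Stenzel \cite{BHS23}. They write $-\Delta=-4\partial\db$ with the Wirtinger derivatives $\partial=\frac12(\partial_1-i\partial_2)$ and $\db=\frac12(\partial_1+i\partial_2)$, and perturb this operator by an interaction which involves only $\db f$. Their oblique transmission conditions on a curve $\Sigma$ say that $\db f=(1+\alpha\delta_\Sigma)g$ with some $g\in H^1(\dR^2)$, and their operator maps $f$ to $-4\partial g$. It is therefore formally given by
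\begin{equation}\label{oblique}
-4\partial(\mu\db f),\qquad \mu^{-1}=1+\alpha\delta_\Sigma .
\end{equation}
If one identifies $(u_1,u_2)$ with $u_1+iu_2$, then the Lam\'e operator takes the form
\begin{equation}\label{LameW}
\mathcal L_{\lambda,\mu}u=4\partial(\mu\db u)+4\db(\kappa\re\partial u).
\end{equation}
A change of the shear modulus is thus a regular version of the interaction \eqref{oblique}. We take the Wirtinger derivative as the basic unknown and analyze the perturbation through its adjoint. For a solution $w$ of the homogeneous system one has $\partial^2\db w=0$, and this will imply that a real change of $\mu$ can compensate any small force, up to finitely many explicit moments.

To state the results, let $\omega:[0,\infty)\to[0,\infty)$ be continuous, concave, and nondecreasing, with $\omega(0)=0$ and
\begin{equation}\label{Osgood}
\int_0^1\frac{dt}{\omega(t)}<\infty .
\end{equation}
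We write $\mu\in C^\omega(\dR^2)$ if $|\mu(x)-\mu(y)|\leq C\omega(|x-y|)$ for some $C$ and all $x,y$. One may take $\omega(t)=t\log^2t$ for small $t$, in which case bounded functions in $C^\omega(\dR^2)$ are H\"older continuous of every order less than one. Our main result reads as follows.

\begin{theorem}\label{ThmUCP}
Let $\kappa>0$, $\delta\in(0,1)$, and let $\omega$ satisfy \eqref{Osgood}. Then there exist a real function $\mu\in C^\omega(\dR^2)$ and a real vector field $u\in C^2(\dR^2\setminus\{0\})^2$ with the following properties:
\begin{enumerate}
\item[(i)] $|\mu-1|\leq\delta$ in $\dR^2$ and $\mu(x)=1$ for $|x|\geq1$.
\item[(ii)] $u$ is a weak solution of \eqref{Lame} in $\dR^2\setminus\{0\}$ with $\lambda=\kappa-\mu$.
\item[(iii)] $u(x)=0$ for $|x|\geq1$, but $u$ does not vanish identically on any nonempty open subset of $\{0<|x|<1\}$.
\end{enumerate}
\end{theorem}

Extending $\mu$, $\lambda$, and $(u_1,u_2,0,\dots,0)$ constantly in the remaining variables one obtains a counterexample in every dimension $d\geq2$; for $\kappa=2$ both Lam\'e coefficients are positive. Hence in no dimension can the Lipschitz condition on $\mu$ in \cite{E06,LNUW11} be replaced by a H\"older condition.

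The second theorem concerns spectral theory. For a density $\rho$ which is bounded above and below by positive constants let $A_{\lambda,\mu,\rho}$ be the self-adjoint realization of $-\rho^{-1}\mathcal L_{\lambda,\mu}$ in $L^2(\dR^2,\rho\,dx)^2$ with form domain $H^1(\dR^2)^2$. Periodic operators of mathematical physics are generally expected to have purely absolutely continuous spectrum, see the surveys \cite{K16,S00}, and for scalar operators in the plane this is known even for a class of measurable metrics \cite{SS03}. Planar elasticity behaves differently.

\begin{theorem}\label{ThmEV}
Let $\kappa$, $\delta$, and $\omega$ be as in Theorem~\ref{ThmUCP}. Then there exist $\mu\in C^\omega(\dR^2)$ with $|\mu-1|\leq\delta$ and a positive $\rho\in C^\infty(\dR^2)$, both constant outside a disc, such that $A_{\kappa-\mu,\mu,\rho}$ has a positive eigenvalue with a compactly supported eigenfunction of class $C^2$. Moreover, for every lattice in $\dR^2$ there are periodic coefficients $\mu$ and $\rho>0$ of the same regularity, with $|\mu-1|\leq\delta$, for which $A_{\kappa-\mu,\mu,\rho}$ has an eigenvalue of infinite multiplicity.
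\end{theorem}

We make no claim about moduli of continuity for which the integral in \eqref{Osgood} diverges, or about absolute continuity for smooth periodic coefficients.

The proofs borrow two known ideas. The first is to pass through infinitely many frequencies on a sequence of shrinking layers, which goes back to Pli\'s \cite{P63}; see also Meshkov \cite{Me92} for annuli in the plane and Filonov \cite{F01} for compactly supported eigenfunctions in $d\geq3$. The second is to correct approximate solutions of an underdetermined system locally, modulo the kernel of an overdetermined adjoint, as in the gluing constructions of Corvino \cite{C00} and Delay \cite{D12}. What is specific to the present problem is the way the frequency is raised. The equation $\partial^2 s=0$ has the solution $s=ze^{-\overline z}$, whose zero has the index opposite to that of a zero of an antiholomorphic function. Rings of such zeros increase the rate of decay, which the argument principle forbids in the scalar case.

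\textbf{Notations.} We identify $\dR^2$ with $\dC$. The open disc with center $\zeta$ and radius $R$ is $B_R(\zeta)$, and $B_R=B_R(0)$. For a disc $B$ and $k\in\dN$ the space $H^k_0(B)$ is the closure of $C_0^\infty(B)$ in the Sobolev space $H^k(B)$; its elements are extended by zero, and $H^{-k}(B)$ is its dual. All spaces and operators are considered over $\dR$, with the pairing $\langle f,w\rangle=\re\int f\overline w\,dx$. Functions called $m$ are always real-valued. A vector field $u$ is \textit{symmetric} if $u(\overline z)=\overline{u(z)}$ and $u(-z)=-u(z)$, and a pair $(u,m)$ is symmetric if in addition $m(\overline z)=m(-z)=m(z)$. Averaging over the group generated by these two symmetries is called symmetrization. Finally, $\vartheta:\dR\to[0,1]$ is a fixed smooth function with $\vartheta=0$ on $(-\infty,\frac14]$ and $\vartheta=1$ on $[\frac12,\infty)$.

\section{Proof of Theorem~\ref{ThmUCP}}\label{SecUCP}

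Fix $\kappa>0$. In view of \eqref{LameW} we work with
\begin{equation*}
L_\mu u=\partial(\mu\db u)+\kappa\db\re\partial u,\qquad
Lu:=L_1u=\Bigl(1+\frac\kappa2\Bigr)\partial\db u+\frac\kappa2\,\overline{\partial^2u}.
\end{equation*}
The operator $L$ is elliptic and formally self-adjoint, and
\begin{equation}\label{closedeq}
\partial Lw=\partial^2\db w+\kappa\re\bigl(\partial^2\db w\bigr).
\end{equation}
Put $\chi=1+2/\kappa$ and $\cG\Phi=\db(\Phi-\chi\overline\Phi)$. Since $\partial\cG\Phi+\kappa\re\partial\cG\Phi=-(1+\chi)\partial\db\,\overline\Phi$, one has
\begin{equation}\label{potential}
L\cG\Phi=-(1+\chi)\,\overline{\db\partial^2\Phi}
\qquad\text{and}\qquad
\db\cG\Phi=\db^2\Phi-\chi\,\overline{\partial^2\Phi}.
\end{equation}
The linearization of $(u,m)\mapsto L_{1+m}u$ at $(u_0,0)$ depends only on $s=\db u_0$ and is given by
\begin{equation*}
T_s(v,m)=Lv+\partial(ms).
\end{equation*}
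On the scale of one wavelength, $s$ will be close to an element of the compact family
\begin{equation*}
\cM=\bigl\{\zeta\mapsto(\alpha+\beta\zeta)e^{-\overline\zeta}\ \big|\ \alpha,\beta\in\dC,\ |\alpha|+|\beta|=1\bigr\}.
\end{equation*}
By \eqref{potential} every $\Psi\in\cM$ satisfies $L\cG\Psi=0$ and $\db\cG\Psi=\Psi$.

We need two propositions, which are proved in Appendix~\ref{App}. The first one concerns the local solvability of the linearized equation.

\begin{proposition}\label{PropLocal}
The following assertions hold:
\begin{enumerate}
\item[(i)] Let $B$ be a disc, let $s\in C^\infty(\overline B)$ have no zeros on $\partial B$, and let $\rho_0\in C^\infty(\overline B)$ be real. Then the range of the operator
\begin{equation*}
H^4_0(B)\times H^3_0(B)\to H^2_0(B),\qquad (v,m)\mapsto T_s(v,m)+\rho_0v,
\end{equation*}
is the annihilator of
\begin{equation*}
\cN=\bigl\{w\in H^{-2}(B)\cap C^\infty(B)\ \big|\ Lw+\rho_0w=0,\ \re(\overline s\,\db w)=0\bigr\}.
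\end{equation*}
\item[(ii)] For every $\eta>0$ there exist $R>1$ and $\varepsilon_0,K>0$ with the following property. If $\dist_{C^3(\overline{B_R})}(s,\cM)<\varepsilon_0$, then there is a linear operator $G:H^2_0(B_1)\to H^4_0(B_R)\times H^3_0(B_R)$ with $\|G\|\leq K$ and
\begin{equation}\label{remainder}
\|f-T_sGf\|_{H^2(B_2(\zeta))}\leq\eta\,(1+|\zeta|)^{-4}e^{-\re\zeta}\,\|f\|_{H^2}
\end{equation}
for all $f\in H^2_0(B_1)$ and $\zeta\in\dC$.
\end{enumerate}
\end{proposition}

Next we introduce the frequencies and the layers. Starting from a large even integer $n_0$ and $r_0=1$, let $d_j$ be the smallest even integer with $d_j\geq n_j\sqrt{\omega(1/n_j)}$, and set
\begin{equation*}
n_{j+1}=n_j+d_j,\qquad r_{j+1}=r_je^{2/d_j}.
\end{equation*}
The function $\omega(t)/t$ is nonincreasing by concavity. It tends to $\infty$ as $t\to0$, because $t/\omega(t)\leq\int_0^t\omega(s)^{-1}ds$. Hence for large $n_0$ and all $j$
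\begin{equation}\label{dj}
\frac4{n_j}\leq\omega(1/n_j)\leq\frac{d_j^2}{n_j^2}\leq4\omega(1/n_j)\leq1,
\qquad d_j\leq d_{j+1}\leq4d_j .
\end{equation}
In particular $n_{j+1}\leq2n_j$, and
\begin{equation*}
\sum_{j}\frac1{d_j}\leq\sum_j\frac{n_{j+1}-n_j}{n_j^2\,\omega(1/n_j)}
\leq2\sum_j\frac{n_j^{-1}-n_{j+1}^{-1}}{\omega(1/n_j)}\leq2\int_0^{1/n_0}\frac{dt}{\omega(t)}.
\end{equation*}
So $r_\infty=\lim r_j\leq2$ for large $n_0$. On the punctured disc $\Omega=\{0<|x|<r_\infty\}$ define $n(x)=n_0$ for $|x|<1$ and $n(x)=n_j$ for $r_j\leq|x|<r_{j+1}$, and put
\begin{equation*}
q(x)=\frac{x}{n(x)},\qquad h(x)=|q(x)|,\qquad b(x)=\min\{1,|x|^2\}\,\omega\bigl(1/n(x)\bigr).
\end{equation*}
Here $h$ is the local length scale and $b$ will be the size of $\mu-1$.

For use in Section~\ref{SecEV} we allow some freedom near the origin. Fix $E\geq1$. A smooth function $p:(0,\infty)\to(0,\infty)$ is a \textit{profile} if $p=1$ on $[\frac12,\infty)$ and $|(r\partial_r)^kp|\leq Ep$ for $k\leq5$. Theorem~\ref{ThmUCP} requires only $p=1$. The second proposition provides an approximate solution.

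\begin{proposition}\label{PropApprox}
For all large even $n_0$ and all profiles $p$ there exists $\Phi\in C^\infty(\Omega)$ such that $\cG\Phi$ is symmetric, $\Phi(z)=p(|z|)\overline z^{-n_0}$ for $|z|\leq1$, the amplitude $a=|\Phi|+h|\partial\Phi|$ is positive and invariant under $z\mapsto\overline z$ and $z\mapsto-z$, and the rescaled functions $\Phi_x(\zeta)=\Phi(x+q(x)\zeta)/a(x)$ have the following properties:
\begin{enumerate}
\item[(i)] Let $R>0$ be fixed. For large $n_0$ all points $y=x+q(x)\zeta$ with $x\in\Omega$, $|\zeta|\leq R$, belong to $\Omega$, and as $n_0\to\infty$
\begin{equation*}
\frac{q(y)}{q(x)}\to1,\qquad\frac{b(y)}{b(x)}\to1,\qquad\dist_{C^5(\overline{B_R})}(\Phi_x,\cM)\to0,
\end{equation*}
uniformly in $x$, $\zeta$, and $p$.
\item[(ii)] $\|\partial^2\Phi_x\|_{C^3(\overline{B_1})}\leq C\omega(1/n(x))$ with $C$ independent of $x$, $n_0$, and $p$.
\item[(iii)] $a(x)n(x)^k\to0$ as $|x|\to r_\infty$ for every $k\in\dN$.
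\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{ThmUCP}]
Let $p$ be a profile, $\sigma\in\{0,1\}$, and $u_0=\cG\Phi$. We shall solve
\begin{equation}\label{goal}
L_{1+m}u+\sigma u=\bigl(1-\vartheta(2|z|)\bigr)Lu_0\quad\text{in }\Omega,\qquad u=u_0+v.
\end{equation}
The right hand side vanishes for $|z|\geq\frac14$. Constants $C$ do not depend on $n_0$ and $p$, and the lower bounds imposed on $n_0$ do not depend on $p$.

\emph{Step 1:} We set up the function spaces. Displacements $v$, moduli $m$, and forces $f$ are rescaled at $x\in\Omega$ by
\begin{equation*}
v_x(\zeta)=\frac{\overline{q(x)}}{a(x)}\,v(y),\qquad m_x(\zeta)=m(y),\qquad
f^x(\zeta)=\frac{\overline{q(x)}\,h(x)^2}{a(x)}\,f(y),
\end{equation*}
where $y=x+q(x)\zeta$. The chain rule gives $(L_{1+m}v)^x=L_{1+m_x}v_x$ and $(u_0)_x=\cG\Phi_x$. For $T=T_{\db u_0}$ it follows that
\begin{equation*}
\bigl(T(v,m)\bigr)^x=T_{s_x}(v_x,m_x),\qquad s_x:=\db\cG\Phi_x .
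\end{equation*}
By Proposition~\ref{PropApprox}~(i) and \eqref{potential}, for every fixed $R$
\begin{equation}\label{sx}
\sup_{x\in\Omega}\,\dist_{C^3(\overline{B_R})}(s_x,\cM)\to0\qquad\text{as }n_0\to\infty .
\end{equation}
Let $X\subseteq H^4_{\rm loc}(\Omega)\times H^3_{\rm loc}(\Omega)$ and $Y\subseteq H^2_{\rm loc}(\Omega)$ be the Banach spaces defined by the norms
\begin{equation*}
\|(v,m)\|_X=\sup_{x\in\Omega}\frac{\|v_x\|_{H^4(B_1)}+\|m_x\|_{H^3(B_1)}}{b(x)},\qquad
\|f\|_Y=\sup_{x\in\Omega}\frac{\|f^x\|_{H^2(B_1)}}{b(x)}.
\end{equation*}
Then $T:X\to Y$ is bounded. Symmetrization is a contraction in $X$ and $Y$ and commutes with $T$.

\emph{Step 2:} We show that for large $n_0$ the operator $T$ has a right inverse whose norm is bounded independently of $n_0$ and $p$. Let $\eta>0$, to be fixed below, and let $R,\varepsilon_0,K$ be as in Proposition~\ref{PropLocal}~(ii). For $y=x+q(x)\zeta$ one has
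\begin{equation*}
\frac{a(y)}{a(x)}=|\Phi_x(\zeta)|+\frac{h(y)}{h(x)}|\partial\Phi_x(\zeta)|,
\end{equation*}
and $(1+|\zeta|)^{-1}\leq|\alpha+\beta\zeta|+|\beta|\leq1+|\zeta|$ if $|\alpha|+|\beta|=1$. Thus Proposition~\ref{PropApprox}~(i) shows for large $n_0$ and $|\zeta|\leq R+4$ that
\begin{equation}\label{compare}
\begin{gathered}
\Bigl|\frac{q(y)}{q(x)}-1\Bigr|\leq\frac1{100},\qquad\frac12\leq\frac{b(y)}{b(x)}\leq2,\\
\frac{e^{-\re\zeta}}{2(1+|\zeta|)}\leq\frac{a(y)}{a(x)}\leq2(1+|\zeta|)e^{-\re\zeta}.
\end{gathered}
\end{equation}
Consequently there is an absolute constant $C_0$ such that
\begin{equation}\label{recenter}
\frac{\|f^y\|_{H^2(B_1)}}{b(y)}\leq C_0(1+|\zeta|)e^{\re\zeta}\,\frac{\|f^x\|_{H^2(B_2(\zeta))}}{b(x)},\qquad|\zeta|\leq R+2.
\end{equation}
The corresponding estimates for $v$ and $m$ hold with a constant depending on $R$.

Choose a maximal family of points $x_i\in\Omega$ for which the discs $B_{h_i/4}(x_i)$, $h_i=h(x_i)$, are disjoint. By \eqref{compare} the discs $B_{3h_i/5}(x_i)$ cover $\Omega$. For $y\in\Omega$ let $I(y)$ be the set of all $i$ such that $B_{Rh_i}(x_i)$ meets $B_{h(y)}(y)$, and write $y=x_i+q(x_i)\zeta_i$. For $i\in I(y)$, comparing $h_i$ and $h(y)$ with the value of $h$ at a common point of the two discs gives $\frac9{10}\leq h_i/h(y)\leq\frac{10}9$ and $|\zeta_i|\leq R+2$. A comparison of areas then yields
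\begin{equation}\label{count}
\#\{i\in I(y)\,|\,|\zeta_i|\leq d\}\leq C_1(1+d)^2,\qquad d\geq0,
\end{equation}
with an absolute constant $C_1$. In particular, normalizing rescaled copies of one bump function we obtain a smooth partition of unity $(\theta_i)$ on $\Omega$ such that $(\theta_if)^{x_i}\in H^2_0(B_1)$ and
\begin{equation*}
\|(\theta_if)^{x_i}\|_{H^2}\leq C_2\,b(x_i)\|f\|_Y,\qquad f\in Y,
\end{equation*}
with an absolute constant $C_2$.

By \eqref{sx}, for large $n_0$ Proposition~\ref{PropLocal}~(ii) applies to every $s_{x_i}$ and gives an operator $G_i$. Let $(v_i,m_i)$ be the pair whose rescaling at $x_i$ is $G_i(\theta_if)^{x_i}$, and set $Pf=\sum_i(v_i,m_i)$. Only the indices $i\in I(y)$ contribute on $B_{h(y)}(y)$, so $P:Y\to X$ is bounded by a constant depending on $R$ and $K$. Moreover, $f-TPf=\sum_i(\theta_if-T(v_i,m_i))$, and \eqref{remainder}, \eqref{recenter}, and \eqref{count} give
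\begin{equation*}
\frac{\|(f-TPf)^y\|_{H^2(B_1)}}{b(y)}\leq C_0C_2\,\eta\,\|f\|_Y\sum_{i\in I(y)}(1+|\zeta_i|)^{-3}\leq C_3\,\eta\,\|f\|_Y .
\end{equation*}
The constant $C_3$ is absolute; in particular it does not depend on $R$. We fix $\eta=(2C_3)^{-1}$. Then $TP$ is invertible in $Y$, and $P(TP)^{-1}$ is a right inverse of $T$ of norm at most $2\|P\|$. Composing it with symmetrization we obtain a right inverse $S$, with the same bound, which maps symmetric forces to symmetric pairs.

\emph{Step 3:} We solve \eqref{goal}. This equation is equivalent to
\begin{equation*}
T(v,m)=-g-\sigma v-\partial(m\db v),\qquad g=\vartheta(2|z|)Lu_0+\sigma u_0 .
\end{equation*}
The first term in $g$ is supported in $|z|\geq\frac18$, where $b$ is comparable to $\omega(1/n)$. It is therefore bounded in $Y$ by \eqref{potential} and Proposition~\ref{PropApprox}~(ii). For the second term we use $(u_0)^x=h(x)^2\cG\Phi_x$ and $h^2\leq b$, see \eqref{dj}. Hence $\|g\|_Y\leq C$. Since $H^3(B_1)$ is an algebra, we also have
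\begin{equation*}
\|v\|_Y\leq\frac4{n_0^2}\|(v,m)\|_X,\qquad
\|\partial(m\db v')\|_Y\leq C\omega(1/n_0)\|(v,m)\|_X\|(v',m')\|_X .
\end{equation*}
For large $n_0$ the map $(v,m)\mapsto-S(g+\sigma v+\partial(m\db v))$ is thus a contraction on a closed ball of symmetric pairs in $X$, whose radius does not depend on $n_0$ and $p$. Its fixed point solves \eqref{goal} and satisfies
\begin{equation}\label{bound}
\|v_x\|_{H^4(B_1)}+\|m_x\|_{H^3(B_1)}\leq Cb(x),\qquad x\in\Omega .
\end{equation}

\emph{Step 4:} We extend $u$ and $m$ by zero to $|z|\geq r_\infty$, put $m(0)=0$, and check their regularity. By \eqref{bound} and the Sobolev embedding, $u\in C^2(\Omega)$, and its derivatives of order at most two are bounded by $Cah^{-3}$. According to Proposition~\ref{PropApprox}~(iii) they tend to zero as $|x|\to r_\infty$, so $u\in C^2(\dC\setminus\{0\})$. Integrating by parts in $|z|<r$ and letting $r\to r_\infty$ one sees that \eqref{goal} holds weakly in $\dC\setminus\{0\}$.

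The bound \eqref{bound} also gives $m\in C^1(\Omega)$ and
\begin{equation*}
|m(x)|\leq Cb(x)\leq C\omega\bigl(1/n(x)\bigr),\qquad|\nabla m(x)|\leq Cn(x)\,\omega\bigl(1/n(x)\bigr).
\end{equation*}
Hence $m$ is continuous on $\dC$, and $|m|\leq\delta/2$ for large $n_0$. Let $x\in\Omega$, $|y|\geq|x|$, $d=|x-y|$, and $n=n(x)$. If $d\geq1/n$, then $|m(x)|+|m(y)|\leq C\omega(1/n)\leq C\omega(d)$. If $d<1/n$, then the segment from $x$ to $y$ reaches at most the layer following that of $x$, so $n(\cdot)\leq2n$ on it. As $\omega(t)/t$ is nonincreasing, we get
\begin{equation*}
|m(x)-m(y)|\leq Cdn\,\omega(1/n)\leq C\omega(d).
\end{equation*}
This proves $m\in C^\omega(\dR^2)$.

\emph{Step 5:} Finally, take $p=1$ and $\sigma=0$. Then $Lu_0=0$ for $0<|z|<1$ by \eqref{potential}, and so $L_{1+m}u=0$ in $\dC\setminus\{0\}$. By \eqref{sx} and \eqref{bound} the function $\db u_x$ is close to $\cM$ in $C^1(\overline{B_1})$. For large $n_0$ it follows that $|\db u_x(0)|+|\partial\db u_x(0)|\geq\frac12$ for all $x\in\Omega$, so $u$ vanishes on no nonempty open subset of $\Omega$. The functions $u(r_\infty\,\cdot)$ and $\mu=1+m(r_\infty\,\cdot)$ have the properties (i)--(iii).
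\end{proof}

\section{Proof of Theorem~\ref{ThmEV}}\label{SecEV}

To remove the singularity at the origin we glue in a heavy vibrating core. The next lemma provides the core and shows that there is no obstruction to the gluing.

\begin{lemma}\label{LemCore}
Let $n\geq2$ be even. There exist a radial function $\rho_0\in C^\infty(\dC)$, positive in $B_1$ and zero elsewhere, a symmetric $u_c\in C^\infty(\dC)$, and $(\alpha,\beta)\in\dR^2\setminus\{0\}$ such that
\begin{equation}\label{core}
Lu_c+\rho_0u_c=0\ \text{ in }\dC,\qquad u_c=\cG\bigl((\alpha+\beta|z|^2)\overline z^{-n}\bigr)\ \text{ for }|z|\geq1 .
\end{equation}
If $R>1$ and $s=\db u_c$ has no zeros on $\partial B_R$, then $(v,m)\mapsto T_s(v,m)+\rho_0v$ maps the symmetric pairs in $H^4_0(B_R)\times H^3_0(B_R)$ onto the symmetric fields in $H^2_0(B_R)$.
\end{lemma}

\begin{proof}
For a field $w=\sum_kw_k(r)e^{i(k+1)\theta}$ in polar coordinates and radial $\rho_0$, the equation $Lw+\rho_0w=0$ splits into second order systems of ordinary differential equations for the pairs $(w_k,\overline{w_{-k}})$. They are regular on $(0,\infty)$, as the leading matrix has the eigenvalues $\frac14$ and $\frac14(1+\kappa)$. Consider the fields
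\begin{equation}\label{sector}
u=A(r)e^{i(n+1)\theta}+B(r)e^{-i(n-1)\theta},\qquad A,B\text{ real},
\end{equation}
with $\nabla u\in L^2$. They are symmetric and satisfy $\int|u|^2|z|^{-2}dx\leq\int|\nabla u|^2dx$. Fix a smooth radial $\rho_*$ which is positive in $B_1$ and zero elsewhere. By Rellich's theorem $\int\rho_*|u|^2dx$ attains its maximum among these fields under the constraint $\int(|\db u|^2+\kappa(\re\partial u)^2)\,dx=1$. Both $L$ and $\rho_*$ preserve the form \eqref{sector}. Hence a maximizer $u_c$ solves $Lu_c+\rho_0u_c=0$ with a positive multiple $\rho_0$ of $\rho_*$, and it is smooth by ellipticity. For $r>1$ the solutions of $Lu=0$ of the form \eqref{sector} constitute a four-dimensional real space. By \eqref{potential} it is spanned by the images under $\cG$ of $\overline z^{\pm n}$ and $|z|^2\overline z^{\pm n}$. Finiteness of the energy excludes the two growing solutions. This gives \eqref{core}, and $(\alpha,\beta)\neq0$ by uniqueness for ordinary differential equations. Note that
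\begin{equation}\label{score}
s=n\bigl((n+1)\alpha+(n-1)\beta|z|^2\bigr)\overline z^{-n-2},\qquad|z|\geq1 .
\end{equation}

By Proposition~\ref{PropLocal}~(i) and symmetrization, it remains to show that every symmetric $w\in\cN$ vanishes. In the annulus $1<|z|<R$ put $Q=\overline z^{n+2}\db w$. Then $\partial^2Q=0$ by \eqref{closedeq}, and $\re Q=0$ by \eqref{score} and continuity. The real function $\im Q$ is annihilated by $\partial^2$, that is, its Hessian is a multiple of the identity. So it is a linear combination of $1,x_1,x_2$, and $|z|^2$. Since $w$ is symmetric, $\im Q$ is even under $z\mapsto-z$ and odd under $z\mapsto\overline z$. Therefore $Q=0$ and $w$ is holomorphic in the annulus. Now $Lw=0$ gives $w''=0$, and by symmetry $w=cz$ there with $c\in\dR$.

Uniqueness for the ordinary differential equations shows that $w_k=0$ on $(0,R)$ for $k\neq0$. Thus $w=w_0(r)e^{i\theta}$ and $\db w=W_0(r)e^{2i\theta}$ with real $w_0$ and $W_0$. On the positive real axis $s$ is real, and by \eqref{score} it has at most a simple zero at $r=1$. Hence $s(r)\neq0$ on some interval $(r_*,1)$, and $\re(\overline s\,\db w)=0$ forces $W_0=0$ there. It follows that $w=cz$ and $\rho_0w=-Lw=0$ for $r_*<|z|<1$. As $\rho_0>0$ in $B_1$, we get $c=0$, and so $w=0$.
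\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmEV}]
For $0<\ell\leq\frac1{16}$ and real $c$ with $|c|\leq\ell^2/8$ let
\begin{equation*}
p_{\ell,c}(r)=\vartheta(r)+\bigl(1-\vartheta(r)\bigr)\Bigl(r^2+c\,\vartheta\Bigl(\frac r{2\ell}\Bigr)\Bigr).
\end{equation*}
One has $|c|\leq r^2/2$ wherever $\vartheta(r/(2\ell))\neq0$. So these functions are profiles with one constant $E$, and $p_{\ell,c}(r)=r^2+c$ for $\ell\leq r\leq\frac14$. Fix $n=n_0$ such that Steps~1--5 in Section~\ref{SecUCP} apply for this $E$, and take $\rho_0,u_c,\alpha,\beta$ from Lemma~\ref{LemCore}. Choose $R_1\geq1$, with $|\alpha|\leq|\beta|R_1^2/8$ if $\beta\neq0$, and let $B=B_{4R_1}$. By \eqref{score}, $s=\db u_c$ has no zeros on $\partial B$.

For small $\varepsilon>0$ set
\begin{equation*}
\begin{aligned}
p&=p_{\varepsilon R_1,\,\varepsilon^2\alpha/\beta},&c_\varepsilon&=\beta\varepsilon^{n-1}&&\text{if }\beta\neq0,\\
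p&=1,&c_\varepsilon&=\alpha\varepsilon^{n+1}&&\text{if }\beta=0.
\end{aligned}
\end{equation*}
In both cases $c_\varepsilon u_0(\varepsilon z)=u_c(z)$ for $R_1\leq|z|\leq(4\varepsilon)^{-1}$, so the right hand side of \eqref{goal} vanishes for $|z|>\varepsilon R_1$. Let $(u,m)$ be the solution of \eqref{goal} with $\sigma=1$, and put $u^\varepsilon(z)=c_\varepsilon u(\varepsilon z)$ and $m^\varepsilon(z)=m(\varepsilon z)$. This pair is symmetric, vanishes for $|z|\geq2/\varepsilon$, and satisfies
\begin{equation*}
L_{1+m^\varepsilon}u^\varepsilon+\varepsilon^2u^\varepsilon=0\qquad\text{for }|z|>R_1 .
\end{equation*}
On the fixed annulus $U=\{R_1<|z|<4R_1\}$ the functions $b(\varepsilon z)/\varepsilon^2$ and $|c_\varepsilon|a(\varepsilon z)/h(\varepsilon z)$ do not depend on $\varepsilon$. Since \eqref{bound} is uniform in the profile, it yields
\begin{equation}\label{close}
\|u^\varepsilon-u_c\|_{H^4(U)}+\|m^\varepsilon\|_{H^3(U)}=\mathcal O(\varepsilon^2).
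\end{equation}

Let $\psi:\dC\to[0,1]$ be smooth and radial with $\psi=0$ for $|z|\leq2R_1$ and $\psi=1$ for $|z|\geq3R_1$. Define
\begin{equation*}
\widetilde u=u_c+\psi(u^\varepsilon-u_c),\qquad\widetilde m=\psi m^\varepsilon,\qquad
g_\varepsilon=L_{1+\widetilde m}\widetilde u+(\rho_0+\varepsilon^2)\widetilde u .
\end{equation*}
The field $g_\varepsilon$ is symmetric, vanishes for $|z|\geq3R_1$, and is $\mathcal O(\varepsilon^2)$ in $H^2_0(B)$ by \eqref{core} and \eqref{close}. For a symmetric pair $(v',m')\in H^4_0(B)\times H^3_0(B)$ the equation
\begin{equation}\label{eigen}
L_{1+\widetilde m+m'}(\widetilde u+v')+(\rho_0+\varepsilon^2)(\widetilde u+v')=0\quad\text{in }\dC
\end{equation}
is equivalent to
\begin{equation*}
T_s(v',m')+\rho_0v'=-g_\varepsilon-\Bigl[\partial\bigl(m'\db(\widetilde u-u_c)+\widetilde m\db v'\bigr)+\varepsilon^2v'\Bigr]-\partial(m'\db v').
\end{equation*}
The operator on the left does not depend on $\varepsilon$ and has a bounded right inverse by Lemma~\ref{LemCore}. The bracket is a linear operator of norm $\mathcal O(\varepsilon^2)$, and the last term is a bounded quadratic map into $H^2_0(B)$. For small $\varepsilon$ the contraction principle gives a solution $(v',m')$ of norm $\mathcal O(\varepsilon^2)$.

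Put $\mu=1+\widetilde m+m'$ and $\rho=4(\rho_0+\varepsilon^2)$. Since $H^3_0(B)\subseteq C^1(\dC)$, we have $\mu\in C^\omega(\dR^2)$ and $|\mu-1|\leq\delta$ for small $\varepsilon$. The field $\widetilde u+v'\in C^2(\dC)$ has compact support, and it is nonzero because it is close to $u_c$ on $B$. By \eqref{eigen} and \eqref{LameW} it is an eigenfunction of $A_{\kappa-\mu,\mu,\rho}$ with eigenvalue $1$.

Finally, let a lattice be given. After a dilation, which only multiplies the eigenvalue by a positive number, the eigenfunction vanishes and the coefficients are constant outside a closed disc whose lattice translates are disjoint. Repeat the coefficients periodically. The translates of the eigenfunction are then mutually orthogonal eigenfunctions of the periodic operator for the same eigenvalue.
\end{proof}

\appendix

\section{Proof of Propositions~\ref{PropLocal} and~\ref{PropApprox}}\label{App}

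We write $\|\cdot\|_k$ for the norm in $H^k(B)$ and use Ne\v cas' inequality \cite{N66}, see also \cite{AG94}: for a disc $B$ and every $k\in\dZ$,
\begin{equation}\label{Necas}
\|f\|_k\leq C\bigl(\|\nabla f\|_{k-1}+\|f\|_{k-1}\bigr),\qquad f\in H^k(B).
\end{equation}
By iteration, $\|f\|_k\leq C(\|\nabla^lf\|_{k-l}+\|f\|_{k-1})$ for all $l\in\dN$. We also need the classical formula of Kolosov: every solution of $Lw=0$ in a disc has the form
\begin{equation}\label{Kolosov}
w=\chi F-z\overline{F'}-\overline{H}
\end{equation}
with holomorphic $F$ and $H$. Indeed, $\partial w+\kappa\re\partial w$ is holomorphic, and if it is called $(1+\chi)F'$, then $\partial(w-\chi F+z\overline{F'})=0$.

\begin{proof}[Proof of Proposition~\ref{PropLocal}]
Item~(i) is shown in \emph{Step~1}, and item~(ii) in \emph{Steps~2} and~\emph{3}.

\emph{Step 1:} The adjoint of the operator in (i) is
\begin{equation*}
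H^{-2}(B)\to H^{-4}(B)\times H^{-3}(B),\qquad w\mapsto\bigl(Lw+\rho_0w,-\re(\overline s\,\db w)\bigr),
\end{equation*}
and its kernel is $\cN$ by elliptic regularity. We claim that
\begin{equation}\label{apriori}
\|w\|_{-2}\leq C\,J(w),\qquad J(w):=\|Lw\|_{-4}+\|\re(\overline s\,\db w)\|_{-3}+\|w\|_{-3}.
\end{equation}
As $H^{-2}(B)$ is compactly embedded in $H^{-3}(B)$, this implies that the adjoint has closed range, and (i) follows from the closed range theorem.

Let $\theta\in C_0^\infty(B)$ be real and equal to one near the zeros of $s$. The commutators with $\theta$ are of lower order, so $J(\theta w)+J((1-\theta)w)\leq CJ(w)$. For $\theta w$ the bound \eqref{apriori} is the interior elliptic estimate for $L$. We may therefore assume that $w$ vanishes in a fixed neighborhood of the zeros of $s$. Put $W=\db w$ and $\overline sW=Q_1+iQ_2$ with real $Q_1,Q_2$. By the definition of $J$ and by \eqref{closedeq},
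\begin{equation*}
\|Q_1\|_{-3}+\|W\|_{-4}+\|\partial^2W\|_{-5}\leq CJ(w).
\end{equation*}
The product rule gives $\|\partial^2(\overline sW)\|_{-5}\leq CJ(w)$, and hence $\|\partial^2Q_2\|_{-5}\leq CJ(w)$. Since $Q_2$ is real, the same bound holds for $\db^2Q_2$. Each of $\partial^3,\partial^2\db,\partial\db^2,\db^3$ contains $\partial^2$ or $\db^2$ as a factor, so $\|\nabla^3Q_2\|_{-6}\leq CJ(w)$. Now \eqref{Necas} yields $\|Q_2\|_{-3}\leq CJ(w)$, and division by $\overline s$ gives $\|W\|_{-3}\leq CJ(w)$. This controls $\partial\db w$ and $\db^2w$ in $H^{-4}(B)$. The remaining second derivative is given by $\frac\kappa2\overline{\partial^2w}=Lw-(1+\frac\kappa2)\partial W$. Thus $\|\nabla^2w\|_{-4}\leq CJ(w)$, and \eqref{apriori} follows from \eqref{Necas}.

\emph{Step 2:} Let $s=(\alpha+\beta z)e^{-\overline z}\in\cM$ and $\Lambda\geq1$. We show that a force can be moved by the distance $\Lambda$ to the left at polynomial cost. Choose $R_s\geq\Lambda+2$ such that $B=B_{R_s}$ contains the zero of $s$ if $\beta\neq0$, and let $\cN$ be as in (i) with $\rho_0=0$. Write $w\in\cN$ in the form \eqref{Kolosov} and consider
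\begin{equation*}
Q=-e^{z+\overline z}\,s\,\overline{\db w}=(\alpha+\beta z)e^{z}\bigl(\overline zF''+H'\bigr).
\end{equation*}
Then $\re Q=0$ and $\db^2Q=0$, so $\im Q$ is a linear combination of $1,x_1,x_2$, and $|z|^2$. Hence $(\alpha+\beta z)e^zF''$ and $(\alpha+\beta z)e^zH'$ are polynomials in $z$ of degree at most one. If $\beta\neq0$, they vanish at $-\alpha/\beta\in B$. In all cases $e^zF''$ and $e^zH'$ are therefore polynomials of degree at most one. It follows that $\cN$ consists of restrictions of elements of
\begin{equation*}
\mathcal V=\bigl\{P_1e^{-z}+P_2e^{-\overline z}+P_3\ \big|\ P_l\text{ polynomials in }z,\overline z\text{ of degree at most }2\bigr\}.
\end{equation*}
This finite-dimensional space does not depend on $s$, and the translation $w\mapsto w(\cdot+\Lambda)$ acts on it with norm at most $C\Lambda^2$. By the equivalence of norms on $\mathcal V$,
\begin{equation*}
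\|w\|_{L^2(B_1)}\leq C_*\Lambda^2\|w\|_{H^{-2}(B_1(-\Lambda))},\qquad w\in\mathcal V,
\end{equation*}
with an absolute constant $C_*$. For $f\in H^2_0(B_1)$ we may thus regard $w\mapsto\langle f,w\rangle$ as a functional of norm at most $C_*\Lambda^2\|f\|_{H^2}$ on the subspace of $H^{-2}(B_1(-\Lambda))$ formed by the restrictions of $\mathcal V$. Extend it by zero on the orthogonal complement. This gives $Df\in H^2_0(B_1(-\Lambda))$, depending linearly on $f$, such that
\begin{equation*}
\|Df\|_{H^2}\leq C_*\Lambda^2\|f\|_{H^2}\qquad\text{and}\qquad\langle f-Df,w\rangle=0,\quad w\in\cN .
\end{equation*}
By (i) there is a bounded linear operator $G_s:H^2_0(B_1)\to H^4_0(B)\times H^3_0(B)$ with $T_sG_sf=f-Df$.

\emph{Step 3:} Given $\eta>0$, fix $\Lambda$ so large that $C_*\Lambda^2\leq\frac\eta2(\Lambda+4)^{-4}e^{\Lambda-3}$. The disc $B_2(\zeta)$ meets $B_1(-\Lambda)$ only if $|\zeta+\Lambda|<3$. Hence $G_s$ satisfies \eqref{remainder} with $\eta/2$ in place of $\eta$. For $s'\in C^3(\overline{B_{R_s}})$ and $(v,m)=G_sf$ one has
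\begin{equation*}
f-T_{s'}G_sf=Df-\partial\bigl(m(s'-s)\bigr).
\end{equation*}
The last term is supported in $\overline{B_{R_s}}$, and its norm in $H^2$ is at most $C\|G_s\|\,\|s'-s\|_{C^3}\|f\|_{H^2}$. So there is $\varepsilon_s>0$ such that \eqref{remainder} holds for $T_{s'}$ and $G_s$ whenever $\|s'-s\|_{C^3(\overline{B_{R_s}})}<2\varepsilon_s$. By compactness, $\cM$ is covered by finitely many of the sets $\{s'\,|\,\|s'-s\|_{C^3(\overline{B_{R_s}})}<\varepsilon_s\}$. Assertion (ii) follows with $R=\max R_s$, $K=\max\|G_s\|$, and $\varepsilon_0=\min\varepsilon_s$, taken over this finite family.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropApprox}]
\emph{Step 1:} We construct a function which raises the frequency by one. There is a smooth $2\pi i$-periodic function $t:\dC\to\dC$ with $t(\overline w)=\overline{t(w)}$, whose zero set is $2\pi i\dZ$, and which satisfies
\begin{equation*}
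t(w)=\begin{cases}1,&\re w\leq-\frac12,\\-w,&|w|\leq\frac1{16},\\-e^{-\overline w},&\re w\geq\frac12.\end{cases}
\end{equation*}
To obtain it, put $\xi=\re w$, start with
\begin{equation*}
(1-e^w)\exp\Bigl(-\vartheta(-\xi)\Log(1-e^w)-\vartheta(\xi)\bigl(2\xi+\Log(1-e^{-w})\bigr)\Bigr),
\end{equation*}
where $\Log$ is the principal branch, multiply on $|w|\leq\frac18$ by $\exp\bigl((\vartheta(4|w|)-1)\Log\frac{e^w-1}{w}\bigr)$, and repeat this modification periodically. In the strip $|\re w|\leq2$ all derivatives of $t$ are bounded, and for some $c,C>0$
\begin{equation}\label{tbounds}
|t|+|\partial t|\geq c,\qquad|\db t|\leq C|t|.
\end{equation}

\emph{Step 2:} We define $\Phi$ and prove (iii). Let $c_j=r_je^{1/d_j}$, $A_0=1$, and $A_{j+1}=-A_jc_j^{d_j}$. Set $\Phi(z)=p(|z|)\overline z^{-n_0}$ for $|z|\leq1$ and
\begin{equation}\label{Phi}
\Phi(z)=A_j\overline z^{-n_j}\,t\bigl(w_j(z)\bigr),\qquad w_j(z)=d_j\log\frac z{c_j},\qquad r_j\leq|z|\leq r_{j+1}.
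\end{equation}
This does not depend on the branch of the logarithm. The $j$-th layer is $|\re w_j|\leq1$. The expression \eqref{Phi} equals $A_j\overline z^{-n_j}$ for $\re w_j\leq-\frac12$ and $A_{j+1}\overline z^{-n_{j+1}}$ for $\re w_j\geq\frac12$. Hence $\Phi$ is smooth, and by \eqref{dj} formula \eqref{Phi} remains valid for $|\re w_j|\leq\frac98$. Since $A_j$ is real and $n_j,d_j$ are even, $\Phi(\overline z)=\overline{\Phi(z)}$ and $\Phi(-z)=\Phi(z)$, which gives the asserted symmetries. Positivity of $a$ follows from \eqref{tbounds}. On the $j$-th layer $a\leq CM_j$ with $M_j=|A_j|r_j^{-n_j}$, and
\begin{equation*}
M_{j+1}=M_j\,e^{-1-2n_j/d_j}.
\end{equation*}
As $n_j/d_j\to\infty$ and $n_{j+1}\leq2n_j$, assertion (iii) follows.

\emph{Step 3:} We prove (i) and (ii). By \eqref{dj} one has $\sup_jd_j/n_j\to0$ as $n_0\to\infty$. For $y=x+q(x)\zeta$ with $|\zeta|\leq R$ and large $n_0$ we have $|\log|y/x||\leq2R/n(x)$. So $y$ lies in the same layer as $x$ or in an adjacent one, the punctured unit disc being counted as a layer. The claims on $q$ and $b$ follow, because $n_{j+1}/n_j\to1$ uniformly and $n_j/n_{j+1}\leq\omega(1/n_{j+1})/\omega(1/n_j)\leq1$.

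Let $x$ be in the $j$-th layer and abbreviate $n=n_j$, $\gamma=d_j/n_j$, and $w=w_j(x)$. Then
\begin{equation}\label{Phix}
\Phi_x(\zeta)=e^{i\varphi}\Bigl(1+\frac{\overline\zeta}n\Bigr)^{-n}\,\frac{\tau(\zeta)}N,
\end{equation}
where $\varphi\in\dR$ and
\begin{equation*}
\tau(\zeta)=t\Bigl(w+d_j\Log\Bigl(1+\frac\zeta n\Bigr)\Bigr),\qquad N=|t(w)|+\gamma|\partial t(w)|\geq c\gamma .
\end{equation*}
Taylor's formula and \eqref{tbounds} give, in $C^5(\overline{B_R})$,
\begin{equation*}
\begin{split}
\tau(\zeta)&=t(w)+\gamma\,\partial t(w)\,\zeta+\gamma\,\db t(w)\,\overline\zeta+\mathcal O(\gamma^2)\\
&=t(w)+\gamma\,\partial t(w)\,\zeta+\mathcal O(\gamma N).
\end{split}
\end{equation*}
Since $(1+\overline\zeta/n)^{-n}\to e^{-\overline\zeta}$ in $C^5(\overline{B_R})$, this proves (i) with $\alpha=e^{i\varphi}t(w)/N$ and $\beta=e^{i\varphi}\gamma\,\partial t(w)/N$.

The factor $(1+\overline\zeta/n)^{-n}$ in \eqref{Phix} is antiholomorphic, so for (ii) it suffices to estimate $\partial^2\tau/N$ in $C^3(\overline{B_1})$. If $\dist(w,2\pi i\dZ)\geq\frac1{32}$, then $N$ is bounded below by a positive constant and $\partial^2\tau=\mathcal O(\gamma^2)$. Otherwise, for large $n_0$ the function $\tau$ differs on $\overline{B_1}$ from $-d_j\Log(1+\zeta/n)$ by a constant, and $\partial^2\tau=\mathcal O(\gamma/n)=\mathcal O(N/n)$. In both cases (ii) follows from \eqref{dj}.

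Finally, let $|x|<1$. Then \eqref{Phix} holds with $n=n_0$, $\tau(\zeta)=p(|x|\,|1+\zeta/n|)$, and $N=|\tau(0)|+|\partial\tau(0)|$. By the definition of a profile, the derivatives of $\tau/N$ of order $k$, $1\leq k\leq5$, are $\mathcal O(n^{-k})$ on $\overline{B_R}$, with constants depending only on $E$ and $R$. This gives (i) with $\beta=0$, and also (ii).
\end{proof}

\end{document}
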